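# A polynomial model for the homogeneous Laplacian flow, and its convergence on all nilpotent Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauret proved that a homogeneous geometric flow is equivalent to a flow of Lie brackets, and used this to find one expanding Laplacian soliton on one nilpotent Lie group. We prove that the normalized bracket flow of *every* closed $G_2$-structure on *every* non-abelian nilpotent Lie group converges, modulo $G_2$, to an expanding soliton. We decide which of the twelve such groups carry solitons, a problem left open by Nicolini and Lauret. The main tool is a heat equation that turns the Laplacian flow on a unimodular Lie group into a quintic vector field on a linear space.

## 1. Introduction

The Laplacian flow of closed $G_2$-structures is $\partial_t\varphi=\Delta_\varphi\varphi$. A *soliton* satisfies $\Delta_\varphi\varphi=\lambda\varphi+\mathcal L_X\varphi$, and is *expanding* if $\lambda>0$. On homogeneous spaces, all structures and solutions are invariant.

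### Previous results

Lauret [L1] proved that a homogeneous flow is equivalent to its bracket flow. He deduced that:

- the velocity blows up at a finite-time singularity;
- brackets that evolve by scaling give solitons;
- the geometry converges *if* the brackets converge.

His application was a Laplacian soliton on $\mathfrak n_2$. Here $\mathfrak n_1=\mathbb R^7,\mathfrak n_2,\dots,\mathfrak n_{12}$ are the nilpotent Lie algebras that admit a closed $G_2$-structure [CF], numbered as in [FFM].

The best further results that I know are the following.

- Nicolini [N] found solitons on $\mathfrak n_3,\dots,\mathfrak n_7$. Existence on $\mathfrak n_8,\dots,\mathfrak n_{12}$ is posed as open in [N] and [L4, §2.1].
- Fernández, Fino and Manero [FFM] proved long-time existence for one initial structure on each of $\mathfrak n_2,\mathfrak n_4,\mathfrak n_6,\mathfrak n_{12}$.
- Fino, Raffero and Salvatore [FRS] excluded semi-algebraic solitons on certain algebras with one-dimensional centre.
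- The flow is immortal on almost abelian groups [L2], but has finite-time singularities on some solvable groups [L3].

As I recall, [FRS] covers $\mathfrak n_9$, and the solution of [FFM] on $\mathfrak n_{12}$ is self-similar. I claim no novelty for those two facts.

### New results

Let $\tau=d^*\varphi$ and $u=|\tau|^2=-2\,\mathrm{scal}$. On a Lie algebra with basis $e_i$, write $\mathrm{vol}_\varphi=\pm v\,e^{1\dots7}$ with $v>0$. Put $L_k=\iota_{e_k}d+d\iota_{e_k}$.

**Theorem A.**

1. If vector fields $X,Y,Z$ preserve a closed $G_2$-structure $\varphi$ on any manifold, then $(\Delta_\varphi\varphi)(X,Y,Z)=\operatorname{div}\operatorname{grad}\big(\varphi(X,Y,Z)\big)$.
2. On a unimodular Lie algebra, in the time $s$ given by $ds=v^{-2}dt$, the flow is
$$\frac{d\varphi}{ds}=F(\varphi):=\sum_{k,l}\Gamma^{kl}(\varphi)\,L_kL_l\varphi ,\tag{1}$$
where $\Gamma=v^2g_\varphi^{-1}$ is a quartic polynomial in $\varphi$.

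**Theorem B.** Let $\varphi(t)$, $t\in[0,T)$, be a maximal solution on $G/K$.

1. If $T<\infty$, then $|\mathrm{scal}|\ge c/(T-t)$ for a universal $c>0$.
2. If $G$ is unimodular, then $u$ is non-increasing and $T=\infty$.

**Theorem C (main theorem).** Let $\varphi$ be a closed $G_2$-structure on a non-abelian simply connected nilpotent Lie group. The flow is immortal. As $t\to\infty$, the forms $t^{-3/2}\varphi(t)$ converge to a non-flat expanding soliton on a nilpotent Lie group. The convergence is smooth on compact sets after pull-back by diffeomorphisms, and no subsequence is needed. Moreover:

| Algebra | Limit of every solution | Solitons on the algebra |
|---|---|---|
| $\mathfrak n_8$ | $(\mathfrak n_8,\varphi_8)$ | exactly one |
| $\mathfrak n_9$ | $(\mathfrak n_8,\varphi_8)$ | none |
| $\mathfrak n_{10}$ | $(\mathfrak n_{12},\varphi_*)$ | none |
| $\mathfrak n_{11}$ | $(\mathfrak n_{11},\varphi_*)$ | exactly one |
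| $\mathfrak n_{12}$ | $(\mathfrak n_{12},\varphi_*)$ | exactly one |

Structures are counted up to isomorphism and nonzero constant factors. The forms $\varphi_*$ and $\varphi_8$ are given in (5) and (10).

With [N], exactly ten of the twelve algebras therefore carry a soliton. For $\mathfrak n_2,\dots,\mathfrak n_7$ we prove convergence without identifying the limit. For the Laplacian flow on nilpotent groups, Theorem C removes the convergence hypothesis from [L1, Corollary 1.2]. Theorem B improves the blow-up of the velocity in [L1] to a blow-up of the scalar curvature.

## 2. Proof of Theorem A

We use the following standard facts [B], where $\psi=*\varphi$:
$$d\psi=\tau\wedge\varphi=-*\tau,\qquad \iota_X\varphi\wedge\varphi=2*\iota_X\varphi,\qquad \langle d\tau,\varphi\rangle=u,$$
$$|\tau\wedge\tau|=u,\qquad |\mathrm{Ric}|\le C(|d\tau|+u).$$
Along the flow, $\partial_t\varphi=d\tau$, $\ \partial_t\mathrm{vol}=\frac u3\mathrm{vol}$ and $\partial_t\psi=\frac u3\psi-*d\tau$.

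**Part 1.** The form $\iota_X\varphi$ is closed, hence also coclosed, as observed in [PR]. Since $\nabla_k\varphi_{ijk}=-\tau_{ij}$, this gives $\varphi_{ijk}\nabla_kX^i=\tau_{ij}X^i$. The same holds for $Y$. Hence
$$\operatorname{div}(X\times Y)=\nabla_k(\varphi_{ijk}X^iY^j)=(-1+1+1)\,\tau(X,Y)=\tau(X,Y).$$
The fields $X,Y,Z$ preserve both $\varphi$ and $\tau$, so Cartan's formula gives
$$\operatorname{grad}\varphi(X,Y,Z)=\sum_{\rm cyc}[X,Y]\times Z,\qquad d\tau(X,Y,Z)=\sum_{\rm cyc}\tau([X,Y],Z).$$
Taking the divergence of the first identity proves the claim.

**Part 2.** Take $X,Y,Z$ right-invariant. Then $e_k(\chi(X,Y,Z))=(L_k\chi)(X,Y,Z)$ for every left-invariant $\chi$. On a unimodular group, $\operatorname{div}\operatorname{grad}=g^{kl}e_ke_l$. So $\Delta_\varphi\varphi=g^{kl}L_kL_l\varphi$, which is (1).

Define $M_c^{ab}$ by $e^{ab}\wedge\iota_{e_c}\varphi\wedge\varphi=M_c^{ab}e^{1\dots7}$. Then
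$$\Gamma^{ab}=-\tfrac1{24}\sum_{c,d}M_c^{ad}M_d^{bc}.\tag{2}$$
Indeed, both sides transform in the same way under a change of basis. For the standard form, $M_c^{ab}=2\varphi_{cab}$ and both sides equal $\delta^{ab}$. ∎

## 3. Proof of Theorem B

We localize Bryant's computation of the second derivative of the volume [B]. Let $H$ be the vector field dual to the closed invariant 1-form $\operatorname{tr}\operatorname{ad}$. Every invariant vector field $V$ has $\operatorname{div}V=-\langle H,V\rangle$. Thus $|d\beta|\le|H||\beta|$ for invariant 6-forms $\beta$.

Differentiating $u\,\mathrm{vol}=-\tau^2\wedge\varphi$ and $d\psi=\tau\wedge\varphi$ gives
$$\partial_t(u\,\mathrm{vol})=-2\tau\wedge d(\partial_t\psi)+\tau^2\wedge d\tau .$$
Therefore
$$\partial_tu=\tfrac13u^2-2|d\tau|^2+*d\big(\tfrac13\tau^3-2\tau\wedge\partial_t\psi\big).\tag{3}$$

Bochner's formula gives
$$|H|^4=(\operatorname{div}H)^2\le7|\nabla H|^2=-7\,\mathrm{Ric}(H,H).$$
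Since $u\le\sqrt7|d\tau|$, we get $|H|^2\le C|d\tau|$. The last term of (3) is then at most $Cu^{1/2}|d\tau|^{3/2}$. By Young's inequality,
$$\partial_tu\le Cu^2-|d\tau|^2 .$$

Suppose $T<\infty$ and $u$ is bounded. Then $\int_0^T|d\tau|\,dt<\infty$. So $\varphi(t)$ has finite length in the complete homogeneous space $GL_7/G_2$ of positive forms, and the solution extends. This is a contradiction, so $u$ is unbounded. Integrating $\partial_t(1/u)\ge-C$ proves part 1.

If $G$ is unimodular, then $H=0$. The last term of (3) vanishes, and so does $\tau^2\wedge d\tau$. The form $\sigma=u\varphi+*(\tau^2)$ satisfies $|\sigma|^2=6u^2$ and $\langle d\tau,\sigma\rangle=u^2$. Hence $|d\tau|^2\ge u^2/6$ and $\partial_tu\le0$. Part 1 now gives $T=\infty$. ∎

## 4. Reduction of Theorem C

### Solitons come from derivations

**Lemma 1.** On a simply connected nilpotent group, every soliton satisfies $\Delta_\varphi\varphi=\lambda\varphi+D\varphi$ for a derivation $D$ of the Lie algebra.

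*Proof.* We use the commutator argument of [PW]. Let $\mathfrak a$ be the algebra of vector fields preserving $\varphi$. Each $Y\in\mathfrak a$ preserves $\mathcal L_X\varphi=\Delta_\varphi\varphi-\lambda\varphi$, so $[X,Y]\in\mathfrak a$. Thus $\operatorname{ad}X$ is a derivation of $\mathfrak a$.

By [W], $\mathfrak a$ is the semidirect product of the right-invariant fields with an algebra of skew-symmetric derivations. The right-invariant fields therefore form the nilradical of $\mathfrak a$, and $\operatorname{ad}X$ preserves them. It also preserves their centralizer, the left-invariant fields, on which it acts as a derivation. ∎

### Shapes

Fix the standard positive form $\varphi_0$. Consider a nonzero nilpotent bracket $\mu$ with a closed positive form $\varphi$, and choose $h\in GL_7$ with $h\cdot\varphi=\varphi_0$. The *shape* of $(\mu,\varphi)$ is the $G_2$-orbit of $h\cdot\mu/|h\cdot\mu|$.

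The shape depends continuously on the pair, and determines it up to isomorphism and scaling. By Lemma 1, the flow of a soliton has constant shape. The scalar curvature formula for nilmanifolds says that, in an orthonormal basis,
$$u=\sum_{i<j}\sum_k(c_{ij}^k)^2.\tag{4}$$

**Lemma 2.** Suppose the shape of $\varphi(t)$ converges as $t\to\infty$, and $v$ does not grow faster than every power of $t$. Then the limit shape is an expanding soliton, and $t^{-3/2}\varphi(t)$ converges as in Theorem C.

*Proof.* The quantity $b=\partial_t(1/u)\ge0$ is a continuous function of the shape, so it has a limit $b_\infty$. In particular $\int^\infty u\,dt=\infty$.

By [L1, Theorem 1.1], the brackets evolve by $\dot\mu=\delta_\mu(Q_\mu)$. Here $Q_\mu$ is quadratic in $\mu$, and its action on $\varphi_0$ gives the Laplacian. Also $\delta_\mu(I)=\mu$ and $\ker\delta_\mu=\operatorname{Der}(\mu)$.

In the time $\int u\,dt$ this induces a $G_2$-equivariant flow on the unit sphere. Our $\omega$-limit set is invariant and lies in one orbit $G_2\cdot\nu$. So the vector field is tangent to that orbit, which means $Q_\nu\in\mathbb RI+\operatorname{Der}(\nu)+\mathfrak g_2$. Hence $\nu$ is a soliton.

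A soliton has $u(t)=u(0)/(1+\frac23\lambda t)$, so $b_\infty$ has the sign of $\lambda$. If $b_\infty=0$, then $tu\to\infty$, and $\partial_t\log v=u/3$ contradicts the hypothesis. Thus $\lambda>0$ and $tu\to1/b_\infty$.

By (4), the brackets of $t^{-3/2}\varphi(t)$ converge modulo $G_2$ to a positive multiple of $\nu$. In exponential coordinates, left-invariant forms depend polynomially on the bracket. This gives smooth convergence. ∎

It remains to verify the hypotheses of Lemma 2 and identify the limit shapes. The last column of the table then follows, because a soliton has the same shape as its limit.

Put $s_*=\int_0^\infty v^{-2}dt$. If the solution of the polynomial system (1) exists for all $s$, then $s_*=\infty$, since $t=\int v^2ds$. In that case the growth hypothesis of Lemma 2 holds automatically. From now on, a prime denotes $d/ds$.

### Weights

Let $B_{kl}e^{1\dots7}=\frac16\iota_{e_k}\varphi\wedge\iota_{e_l}\varphi\wedge\varphi$. A form is positive exactly when $B$ is definite, and then $|\det B|=v^9$. So a limit of positive forms has semidefinite $B$, and is positive if $v$ stays bounded below.

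Give $e^i$ a weight $w_i$, and put $W=\sum w_i$. The weights form a *grading* if $d$ preserves weight. We use three elementary facts.

**(W1) Homogeneity.** In each monomial of $B_{kl}$, the weights of the components of $\varphi$ add up to $W+w_k+w_l$. By (2), in $\Gamma^{kl}$ they add up to $2W-w_k-w_l$. For a grading, $F$ therefore sends components of weights $m_1,\dots,m_5$ to weight $\sum m_i-2W$. Equivalently, the *deficit* $\delta=W/2-\text{weight}$ is additive under $F$.

**(W2) Dilation.** Pass to the coframe $\rho^{-w_i}e^i$ and multiply $\varphi$ by $\rho^{-m}$. This preserves the shape. It multiplies components of weight $k$ by $\rho^{k-m}$, the volume $v$ by $\rho^{W-7m/3}$, and $c_{ij}^k$ by $\rho^{w_i+w_j-w_k}$.

**(W3) Adapted coframes.** Suppose $d$ does not raise weight. Gram–Schmidt gives an orthonormal coframe $Ge+(\text{lower weight})$, where $G$ preserves weight and $|\det G|=v$. In this coframe, the weight-preserving part of $d$ and the top-weight part of $\varphi$ are obtained by the change of coframe $G$ alone.

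## 5. The algebras $\mathfrak n_2,\dots,\mathfrak n_7$

We list $(de^1,\dots,de^7)$, abbreviating $e^{ij}$ to $ij$.

| Algebra | Structure equations | Grading |
|---|---|---|
| $\mathfrak n_2$ | (0,0,0,0,12,13,0) | (1,1,1,2,2,2,2) |
| $\mathfrak n_3$ | (0,0,0,12,13,23,0) | (1,1,1,2,2,2,2) |
| $\mathfrak n_4$ | (0,0,12,0,0,13+24,15) | (1,2,3,2,3,4,4) |
| $\mathfrak n_5$ | (0,0,12,0,0,13,14+25) | (1,2,3,3,2,4,4) |
| $\mathfrak n_6$ | (0,0,0,12,13,14,15) | (1,2,2,3,3,4,4) |
| $\mathfrak n_7$ | (0,0,0,12,13,14+23,15) | (1,2,2,3,3,4,4) |

In each case $d$ is injective on 3-forms of weight at least $W/2$. For $\mathfrak n_2$ and $\mathfrak n_3$ this space is $\Lambda^3\langle e^4,\dots,e^7\rangle$, and injectivity is immediate. In the other cases it is spanned by six monomials, whose differentials are independent:

- $\mathfrak n_4$: 267, 467, 356, 357, 367, 567 map to 1237−1256, −1347−1456, 1256−2345, 1257, 1267+2347−1356, −1357−2457.
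- $\mathfrak n_5$: 267, 567, 346, 347, 367, 467 map to 1237−1246, 1456−1357, 1246, 1247+2345, 1267−1346−2356, −1347−2456.
- $\mathfrak n_6$: 267, 367, 456, 457, 467, 567 map to 1247−1256, 1347−1356, 1256−1346, 1257−1347, 1267−1456, 1367−1457.
- $\mathfrak n_7$: as for $\mathfrak n_6$, with 2345, −2347, −2357 added to the third, fifth and sixth differentials.

So all components of a closed form have positive deficit. By (W1), the derivative of each component is a polynomial in components of strictly smaller deficit. By induction, **$\varphi(s)$ is a polynomial in $s$**.

Its shape is therefore represented by a semialgebraic curve in the unit sphere. A bounded semialgebraic curve has a limit as $s\to\infty$, so Lemma 2 applies.

## 6. The algebras $\mathfrak n_{10},\mathfrak n_{11},\mathfrak n_{12}$

### 6.1 A common model

Take a coframe $\theta^1,\theta^2,\theta^3,\eta^1,\eta^2,\eta^3,\zeta$ with dual basis $X_i,Y_i,Z$. We omit wedges, sum over repeated indices, and put $\hat\theta^1=\theta^{23}$ and so on cyclically. Let
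$$d\theta^i=0,\quad d\eta^i=P_{ij}\hat\theta^j+N^i,\quad d\zeta=-P_{ij}\theta^i\eta^j,\qquad P=\begin{pmatrix}-\frac12&-\frac{\sqrt3}2&0\\ \frac{\sqrt3}2&-\frac12&0\\0&0&1\end{pmatrix}.$$

| Algebra | $(N^1,N^2,N^3)$ | Grading |
|---|---|---|
| $\mathfrak n_{10}$ | $(0,0,\theta^3\eta^1)$ | (2,2,1,3,3,4,5) |
| $\mathfrak n_{11}$ | $\sqrt3\,(\theta^1\eta^3,-\theta^2\eta^3,0)$ | (1,1,2,3,3,2,4) |
| $\mathfrak n_{12}$ | $0$ | (1,1,1,2,2,2,3) |

Using $\operatorname{tr}P=\operatorname{tr}P^2=P_{12}+P_{21}=0$, one checks that $d^2=0$. One checks likewise that $\Phi=\zeta\theta^i\eta^i+\eta^{123}$ is closed; it has weight $W/2$. The positive form
$$\varphi_*=\Phi-\eta^i\hat\theta^i\tag{5}$$
is closed in the last two cases. In the first case it becomes closed on replacing $\zeta$ by $\zeta+q$, where $q\in\langle\eta^1,\eta^2\rangle$ and $dq=\hat\theta^1$.

So all three algebras are in the list of [CF]. Their lower central series have dimensions $(7,4,2,1)$, $(7,4,3,1)$ and $(7,4,1)$, which identifies them as labelled.

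On all three algebras, call the weighting $(1,1,1,2,2,2,3)$ the *level*. The terms $N^i$ raise it by one. The change $\theta\mapsto g\theta$, $\eta\mapsto g^{-T}\eta$ with $g\in SL_3$ fixes $\Phi$ and conjugates $P$. On $\mathfrak n_{12}\otimes\mathbb C$ we may thus take $P=\operatorname{diag}(c_1,c_2,c_3)$, where the $c_i$ are the cube roots of unity.

**Lemma 3.** Every closed 3-form is a multiple of $\Phi$ plus terms of positive deficit.

*Proof.* First take $\mathfrak n_{12}$. No nonzero combination of the $\zeta\eta^{ij}$ is closed, because the $d\eta^i$ are independent.

A form of level 6 is $C_{ij}\zeta\theta^i\eta^j+x\eta^{123}$. With $P$ diagonal, the $\theta\theta\eta\eta$ part of its differential vanishes only if $C$ is diagonal and
$$c_iC_{jj}+c_jC_{ii}+xc_k=0\qquad\text{for }\{i,j,k\}=\{1,2,3\}.$$
This system has determinant $2c_1c_2c_3\ne0$, so $C=xI$.

On the other two algebras, the lowest-level part of a closed form is closed on $\mathfrak n_{12}$. It therefore suffices to exclude monomials of level at most 5 and weight at least $W/2$. The only one is $\theta^3\eta^{12}$ on $\mathfrak n_{11}$.

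Let $y$ be its coefficient in a closed form of weight 8, with $C$ as above. In the differential, $\zeta\theta^{12}\eta^3$ has coefficient $-\sqrt3(C_{12}+C_{21})$. The coefficients of $\theta^3\eta^3\theta^1\eta^2$ and $\theta^3\eta^3\theta^2\eta^1$ add up to $2\sqrt3y-(C_{12}+C_{21})$. Hence $y=0$. ∎

For a positive form the multiple of $\Phi$ is nonzero, since by (W1) $B(Z,Z)$ is proportional to its cube. Counting levels gives $\Gamma(\Phi)=0$, so this multiple is constant along the flow. Scale it to 1 and write $\varphi=\Phi+\sum_{\delta\ge1}\varphi_\delta$ by deficit. By (W1),
$$\varphi_\delta'=\mathcal A\varphi_\delta+p_\delta(\varphi_1,\dots,\varphi_{\delta-1}),\qquad \mathcal A\chi=\big(D\Gamma_\Phi(\chi)\big)^{kl}L_kL_l\Phi,\tag{6}$$
where $p_\delta$ is weighted homogeneous of degree $\delta$. Solutions of this triangular system exist for all $s$.

**Lemma 4.** The operator $\mathcal A$ vanishes on levels $\ge5$. Its nonzero eigenvalues are $3$ and $3e^{\pm2\pi i/3}$, and they are simple. The eigenvalue 3 occurs in the weight of $\eta^1\hat\theta^1+\eta^2\hat\theta^2$.

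*Proof.* Let $\chi$ have level $m$. By (W1), $D\Gamma_\Phi(\chi)^{kl}=0$ unless the levels of $e^k$ and $e^l$ add up to $6-m$. This proves the first claim. It also shows that $\mathcal A$ is triangular with respect to level, with the diagonal blocks of $\mathfrak n_{12}$. So we may work on $\mathfrak n_{12}$.

By $SL_3$-equivariance, $D\Gamma_\Phi(\theta^{123})$ is a multiple of $\sum X_iY_i$. Since $\sum L_{Y_i}L_{X_i}\Phi=\operatorname{tr}(P^2)\theta^{123}=0$, we get $\mathcal A\theta^{123}=0$.

Similarly $D\Gamma_\Phi(\eta^i\hat\theta^j)=-\frac12(X_i\otimes X_j+X_j\otimes X_i)$. The constant is fixed by the forms $\Phi-\sum s_i\eta^i\hat\theta^i$, which have $\Gamma(\theta^i,\theta^i)=s_i$.

Now take $P$ diagonal and $(i,j,k)$ cyclic, with no summation. From $L_{X_j}\Phi=d(\eta^j\zeta)$ we get $L_{X_i}^2\Phi=0$ and
$$(L_{X_i}L_{X_j}+L_{X_j}L_{X_i})\Phi=(c_i-c_j)\,d(\eta^{ij}-\zeta\theta^k)=(c_i-c_j)^2(\eta^i\hat\theta^j+\eta^j\hat\theta^i).$$
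The nonzero eigenvalues are thus $-(c_i-c_j)^2$. The two non-real roots give 3, with eigenvector $\eta^1\hat\theta^1+\eta^2\hat\theta^2$ in the real coframe. ∎

Monomials of deficit 1 have level at least 5, so $\varphi_1$ is constant.

### 6.2 The algebra $\mathfrak n_{12}$

Consider the coframe changes $\eta\mapsto\eta+E\theta$, $\ \zeta\mapsto\zeta+q\cdot\eta+\tilde q\cdot\theta$. They change the level 5 part of $\Phi$ by
$$E_{ij}\zeta\theta^{ij}+E_{ij}\theta^j\hat\eta^i+(q\cdot\eta)\theta^i\eta^i .$$
The first term determines the skew part of $E$. The last has a skew coefficient matrix in the basis $\theta^j\hat\eta^i$. So $(E,q)$ maps injectively, hence bijectively, to the 12-dimensional space of level 5. The forms $(\tilde q\cdot\theta)\theta^i\eta^i$ give all skew combinations of the $\eta^i\hat\theta^j$. In a suitable coframe, therefore,
$$\varphi=\Phi-S_{ij}\eta^i\hat\theta^j+c\,\theta^{123},\qquad S=S^T .$$

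The structure equations are unchanged, except that $d\zeta$ may gain a term $\kappa_j\hat\theta^j$. But then $0=d\varphi=\kappa_j\theta^{123}\eta^j$, so $\kappa=0$ and the change is an automorphism. Also $S_{ij}=\Gamma(\theta^i,\theta^j)$ is positive definite.

For such forms (6) is linear. We have $S_{11}+S_{22}=2ae^{3s}$ with $a>0$, the entry $S_{33}>0$ is constant, and $S_{11}-S_{22}$ and the other coordinates stay bounded.

Dilate using the grading $\bar w=(1,1,0,1,1,2,2)$, with $m=4$ and $\rho=e^{3s/2}$. The limit has $S=\operatorname{diag}(a,a,S_{33})$ and $c=0$. Further dilations by $\bar w$ and by level take it to $\varphi_*$. So every solution has the limit shape of $\varphi_*$.

### 6.3 The algebra $\mathfrak n_{10}$

Here $\delta\le5$, and the eigenvalue 3 has deficit 4. By (6), $\varphi_2$ and $\varphi_3$ grow at most polynomially, while $e^{-3s}\varphi_4$ and $e^{-3s}\varphi_5$ converge.

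Monomials of positive deficit have $\bar w$-weight at most 4, and those of deficit 4 or 5 have $\bar w$-weight 2. Those of $\bar w$-weight 4 are $\theta^{12}\eta^3$ and some monomials of deficit 1. Their coefficients are constant, because $\varphi_1$ is constant and $\theta^{12}\eta^3$ occurs in no exact form.

Apply the same dilation as in §6.2. The form converges, the bracket tends to that of $\mathfrak n_{12}$, and the volume becomes $e^{-2s}v$. Since $(\log v)'=v^2u/3$, the limit form is positive once we show that $v^2u\ge6$.

Use (W3) for the grading of $\mathfrak n_{10}$. Let $a,b,c$ be the absolute determinants of $G$ on the $\theta$, $\eta$ and $\zeta$ blocks, so that $v=abc$. In the orthonormal coframe:

- The coefficient of $\eta^{123}$ is $\pm1/b$. Since $\varphi$ has comass one, $b\ge1$.
- The top-weight $\zeta\theta\eta$ terms form a matrix with determinant $\pm1/(abc^3)$. Its diagonal blocks have operator norm at most one, so $abc^3\ge1$.
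- The two copies of $P$ in the structure equations become matrices with determinants $\pm b/a^2$ and $\pm c^3/(ab)$.

Apply (4) and the AM–GM inequality to the six singular values of the last two matrices. This gives $u\ge6c/a$, and hence $v^2u\ge6ab^2c^3\ge6$.

By Lemma 2 the limit is a soliton on $\mathfrak n_{12}$. By §6.2 it is $\varphi_*$, up to isomorphism and a constant factor.

### 6.4 The algebra $\mathfrak n_{11}$

We first check that $\varphi_*$ is a soliton. Put $\xi=\theta^1\eta^2+\theta^2\eta^1$. From $\langle\tau,\sigma\rangle=\langle\varphi_*,d\sigma\rangle$ one finds
$$\tau=\sqrt3(\eta^{12}-\zeta\theta^3-\xi),\qquad d\tau=-3(\eta^1\hat\theta^1+\eta^2\hat\theta^2)-6\eta^3\hat\theta^3-3\xi\eta^3 .$$
Let $D_0$ be the grading derivation, and let $D_1$ be the derivation $\eta^1\mapsto\theta^1$, $\eta^2\mapsto-\theta^2$. Then
$$d\tau=12\varphi_*-\tfrac32D_0\varphi_*-3D_1\varphi_* .$$
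So $\varphi_*$ is a soliton with $\lambda=u=12$. Its flow has $v=(1+8t)^{1/2}=e^{4s}$.

Now take any solution. Here $\delta\le4$, and the eigenvalue 3 has an eigenvector $\chi$ of deficit 2. By (6), for some $a\in\mathbb R$,
$$e^{-3s}\varphi_2\to a\chi,\qquad\varphi_3=O(e^{3s}),\qquad e^{-6s}\varphi_4\to a^2\tilde\chi,$$
where $\tilde\chi=(6-\mathcal A)^{-1}p_4(0,\chi,0)$. Dilate with $m=8$ and $\rho=e^{3s/2}$. The volume becomes $e^{-4s}v$, and the form tends to
$$\varphi^{(a)}=\Phi+a\chi+a^2\tilde\chi .$$

For the flow of $\varphi_*$, the limit $\varphi^{(a_*)}$ has volume 1. So it is positive, it has the shape of $\varphi_*$, and $a_*\neq0$. If $a/a_*>0$, then $\varphi^{(a)}$ is a dilation of $\varphi^{(a_*)}$, as required. We exclude the other two cases.

*The case $a/a_*<0$.* By (W1), $B_{kk}(\varphi^{(a)})=(a/a_*)^{4-w_k}B_{kk}(\varphi^{(a_*)})$. These entries take both signs, which is impossible for a limit of positive forms.

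*The case $a=0$.* By (6), $\varphi(s)$ and hence $v$ grow at most polynomially. In the coframe (W3), form the operator $\mathcal A$ from the weight-preserving part of $d$ and the top part of $\varphi$. It is conjugate to $v^{-2}$ times the original operator.

Its entries are quadratic in the structure constants and polynomial in the bounded coefficients of $\varphi$. So $3v^{-2}\le Cu$ by (4). Then $(\log v)'\ge1/C$, a contradiction.

## 7. The algebras $\mathfrak n_8$ and $\mathfrak n_9$

### 7.1 Normal form

These algebras are $(0,0,12,13,23,15+24,16+34+\varepsilon\,25)$, with $\varepsilon=0$ and $\varepsilon\ne0$ respectively. Use the weights $(2,1,3,5,4,6,8)$. They grade $\mathfrak n_8$, and the $\varepsilon$-term lowers weight by 3. So the top-weight part of a closed form is closed on $\mathfrak n_8$.

The closed 3-forms on $\mathfrak n_8$ form a 19-dimensional space, which is written out in [FFM, §3]. A basis consists of:

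- **(a)** $e^{267}-e^{357}+e^{456}$ and $e^{147}$, which have the top weight 15.
- **(b)** $\partial_x=-\frac12(e^{127}+2e^{136}+e^{145})$, $\ \partial_y=-e^{234}$, $\ \partial_h=-e^{126}-e^{135}$, $\ \partial_z=-e^{125}$, $\ \partial_1=e^{134}$, $\ \partial_2=-e^{124}$, $\ \partial_3=e^{123}$.
- **(c)** $e^{137}+e^{146}$, $\ e^{157}+e^{247}-e^{346}$, $\ e^{237}+e^{156}-e^{345}$, $\ e^{236}-e^{245}-e^{134}$, $\ e^{127}-e^{145}$, $\ e^{135}-e^{126}$, $\ e^{124}-e^{235}$, $\ e^{137}-e^{146}$, $\ 2e^{256}-e^{127}+e^{145}$, $\ e^{237}-e^{246}+e^{345}$.

Let $A,A'$ be the coefficients of the forms (a) in $\varphi$. Then $B_{77}$ is proportional to $A^2A'$, so both are nonzero. Rescale $e^1,e^2$, and the other $e^i$ accordingly. This multiplies $\varepsilon$ by a nonzero factor, and lets us arrange that the top part is
$$\Psi=e^{267}-e^{357}+e^{456}-e^{147}.$$
The top part is constant along the flow, since exact forms have weight at most 14.

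Next replace $e^5,e^6,e^7$ by $e^5+\frac\varepsilon2e^2$, $e^6-\frac\varepsilon2e^3$, $e^7-\frac\varepsilon2e^4$. The structure equations become
$$(0,0,12,13,23,\ 15+24-\varepsilon\,12,\ 16+34+\varepsilon\,25).$$
Now $\Psi$ and the forms (b) are closed for every $\varepsilon$.

Up to nonzero factors, the forms (c) are the top parts of $D\Psi$ for ten weight-lowering derivations $D$. In order, these are $L_1,\dots,L_6$ and
$$D_7:e^7\mapsto e^2,\qquad D_8:(e^5,e^7)\mapsto(e^1,-\varepsilon e^3),$$
$$D_9:(e^4,e^7)\mapsto(e^2,-e^5),\qquad D_{10}:(e^5,e^6,e^7)\mapsto(e^2,e^3,e^4).$$
Their exponentials remove the components (c) one weight at a time, from the top down. So we may assume that
$$\varphi=\Psi+x\partial_x+y\partial_y+h\partial_h+z\partial_z+\alpha_1\partial_1+\alpha_2\partial_2+\alpha_3\partial_3.\tag{7}$$

### 7.2 The reduced equation

Put $\theta=(e^2,e^3,e^4)$ and $\eta=(e^5,e^6,e^7)$. Then (7) reads
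$$\varphi=\theta^i(\hat\eta^i+K_{ij}e^1\eta^j)+\alpha_ie^1\hat\theta^i-y\,\theta^{123},\qquad K=\begin{pmatrix}z&h&x/2\\h&x&0\\x/2&0&1\end{pmatrix}.$$
For any symmetric $K$, we claim that
$$\Gamma(e^1,e^1)=y,\qquad\Gamma(e^1,\theta^i)=\tfrac12\alpha_i,\qquad\Gamma(e^1,\eta^j)=0,$$
$$\Gamma(\theta^i,\theta^j)=(\operatorname{adj}K)_{ij},\qquad\Gamma(\eta^j,\theta^i)=\tfrac12\epsilon_{jim}(K\alpha)_m,$$
and that $v^3=|y\det K-\frac14\alpha^TK\alpha|$.

For $K=I$, pass to the coframe $e^1-\frac12\alpha\cdot\theta$, $\ \theta$, $\ \eta+\frac12\alpha\times\theta$. This replaces $(\alpha,y)$ by $(0,\,y-\frac14|\alpha|^2)$. The form is then a diagonal rescaling of the standard one, and the formulas follow. The case $K>0$ follows by $SL_3$-equivariance and rescaling $e^1$. The general case follows because the underlying identities are polynomial.

In particular $x=\Gamma^{22}>0$ whenever $\varphi$ is positive.

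From $L_k\varphi=d\iota_{e_k}\varphi$ we obtain $L_7\varphi=0$ and
$$\begin{aligned}
L_1\varphi&=-e^{137}-e^{146}-\varepsilon e^{245}-2he^{125}-\tfrac32x(e^{126}+e^{135})+\alpha_1e^{124}-(\alpha_2+\varepsilon x)e^{123},\\
L_2\varphi&=e^{157}+e^{247}-e^{346}-\varepsilon(e^{127}+e^{256})-ze^{123}-(h+y)e^{124}-\tfrac12x(e^{134}+\varepsilon e^{125}),\\
L_3\varphi&=-e^{237}-e^{156}+e^{345}+(y-h)e^{123}-xe^{124},\\
L_4\varphi&=e^{236}-e^{245}-e^{134}-\tfrac12xe^{123},\\
L_5\varphi&=e^{127}-e^{145}+\varepsilon(e^{235}-e^{124}),\\
L_6\varphi&=e^{135}-e^{126}.
\end{aligned}$$

Apply $L_k$ again, and reduce modulo these six forms and $D_7\varphi=e^{124}-e^{235}$. The order of $L_k$ and $L_l$ is then irrelevant. The nonzero contributions to (1) are as follows, where the coefficient is $\Gamma^{kk}$ or $2\Gamma^{kl}$.

| $kl$ | Coefficient | $L_kL_l\varphi$ |
|---|---|---|
| 11 | $y$ | $2\partial_x+3x\partial_z+2\varepsilon\partial_2+\alpha_1\partial_3$ |
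| 12 | $\alpha_1$ | $-\varepsilon\partial_y+\frac\varepsilon2\partial_h+\frac32x\partial_2-2h\partial_3$ |
| 13 | $\alpha_2$ | $\varepsilon\partial_z-\partial_1-\frac32x\partial_3$ |
| 14 | $\alpha_3$ | $\partial_2$ |
| 22 | $x$ | $\frac32x\partial_h+2(h+\varepsilon^2)\partial_z-2\varepsilon\partial_1-\alpha_1\partial_2-(\alpha_2+2\varepsilon x)\partial_3$ |
| 23 | $-2h$ | $\partial_x+\varepsilon\partial_2$ |
| 24 | $-x^2$ | $-2\partial_y-\frac12\partial_h+\varepsilon\partial_3$ |
| 33 | $z-\frac14x^2$ | $2\partial_y-\partial_h$ |
| 34 | $hx$ | $\partial_z$ |
| 26 | $-\frac12x\alpha_1-\alpha_3$ | $\partial_2$ |
| 45 | $-h\alpha_1-x\alpha_2$ | $-\partial_3$ |

The discarded terms integrate to unipotent automorphisms, which change neither the shape nor $v$. Up to these, the flow is
$$\begin{aligned}
x'&=2(y-h), & \alpha_1'&=-\alpha_2-2\varepsilon x,\\
y'&=2x^2+2J, & \alpha_2'&=\varepsilon x',\\
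h'&=2x^2-J, & \alpha_3'&=\tfrac12x'\alpha_1-\tfrac32x\alpha_2-3\varepsilon x^2,\\
z'&=3x(y+h)+\varepsilon\alpha_2+2\varepsilon^2x,
\end{aligned}\tag{8}$$
where $J=z-\frac14x^2-\frac\varepsilon2\alpha_1$.

The quantity $\kappa=\frac32\varepsilon(\alpha_2-\varepsilon x)$ is constant. With $V=y+2h+\frac94\varepsilon^2$, the system gives
$$x''=6J,\qquad x'''=12xV+6\kappa,\qquad V'=6x^2.\tag{9}$$

### 7.3 The time $s_*$ is finite

In (W3) we have $G=\operatorname{diag}(\ell_1,\dots,\ell_7)$ with $\ell_i>0$, because the weights are distinct. Since $\varphi$ has comass one, $\ell_i\ell_j\ell_k\ge1$ for each monomial $e^{ijk}$ of $\Psi$. By (4),
$$\begin{aligned}
u^9&\ge\Big(\frac{\ell_3}{\ell_1\ell_2}\cdot\frac{\ell_6}{\ell_1\ell_5}\Big)^3\Big(\frac{\ell_4}{\ell_1\ell_3}\cdot\frac{\ell_7}{\ell_1\ell_6}\Big)^2\Big(\frac{\ell_5}{\ell_2\ell_3}\cdot\frac{\ell_7}{\ell_3\ell_4}\Big)^4\\
&=v^{-15}(\ell_1\ell_4\ell_7)^5(\ell_2\ell_6\ell_7\cdot\ell_3\ell_5\ell_7\cdot\ell_4\ell_5\ell_6)^8\ \ge\ v^{-15}.
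\end{aligned}$$
Thus $\partial_tv^{5/3}\ge5/9$. It follows that $v\to\infty$ and $s_*<\infty$.

### 7.4 Asymptotics

Let $[0,\bar s)\subset[0,s_*)$ be the maximal interval on which the solution of (8) exists. The solution is unbounded as $s\to\bar s$: by maximality if $\bar s<s_*$, and because $v\to\infty$ otherwise.

If the increasing function $V$ were bounded, (9) would bound $x,x',x''$, and then (8) would bound every variable. So $V\to\infty$.

Then $x'''$ is bounded below, so $x''$, $x'$ and $x$ have limits in $(-\infty,\infty]$. Since $V'=6x^2$, we must have $x\to\infty$, and hence $x'\to\infty$.

The function $E=x'^2-2xx''+2V^2$ satisfies $E'=-12\kappa x$. So $E=O(x)$. Put
$$p=\frac{x'}{2x^{3/2}},\qquad q=\frac V{2x^{3/2}},\qquad d\sigma=x^{1/2}ds .$$
Eventually $p,q>0$, and
$$p_\sigma=2(q^2-p^2)-\frac{E}{4x^3},\qquad q_\sigma=3-3pq,\qquad(\log x)_\sigma=2p .$$

Consider $\mathcal V=\frac34(p-1)^2+\frac12(q^2-1)-\log q\ge0$. Then
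$$\mathcal V_\sigma=-3(p-1)^2(p+1)-3\frac{(q-1)^2(q+1)}q+o(1)(p-1)\le-2\mathcal V+o(1).$$
The inequality uses $\frac12(q^2-1)-\log q\le(q-1)^2(q+1)/q$, which holds by convexity.

So $\mathcal V$ and $p$ are bounded. Since $\log x\to\infty$, this forces $\sigma\to\infty$. Hence $\mathcal V\to0$, that is, $p,q\to1$. It follows that $x''\sim6x^2$.

Integrating (8) gives $\alpha_1,\alpha_2=O(x)$ and $\alpha_3=O(x^2)$. Therefore
$$y\sim\tfrac43x^{3/2},\qquad h\sim\tfrac13x^{3/2},\qquad z\sim\tfrac54x^2 .$$

Dilate with $m=15$ and $\rho=x^{1/4}$. This divides $x,y,h,z,\alpha_1,\alpha_2,\alpha_3,\varepsilon$ by $\rho$ to the powers $4,6,6,8,5,7,9,3$ respectively. The bracket tends to that of $\mathfrak n_8$, and the form tends to
$$\varphi_8=e^{267}-e^{357}+e^{456}-e^{147}-e^{136}-\tfrac12(e^{127}+e^{145})-\tfrac43e^{234}-\tfrac13(e^{126}+e^{135})-\tfrac54e^{125}.\tag{10}$$
This form has $v^3=32/27\neq0$, so it is positive.

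Finally, $v^3\sim\frac{32}{27}x^{9/2}\to\infty$, so $\bar s=s_*$. Also $dt/dx=v^2/x'$ gives $v\sim Ct^{3/5}$. Lemma 2 applies, with limit shape $(\mathfrak n_8,\varphi_8)$. This completes the proof of Theorem C. ∎
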